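\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\av}[1]{\left\langle\!\left\langle #1 \right\rangle\!\right\rangle}
\begin{document}
\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\LARGE Broken Translational Invariance of Twisted Tori}\\
\vspace{5mm}
{\LARGE and a Critical Number of Extra Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1.0truein
\centerline{\bf Abstract}
\vskip0.13truein
We study the tree-level vacua of scalar field theories compactified on a flat torus $T^d$ of arbitrary shape with a $Z_2$-twisted boundary condition. For $d\le 6$ it is proved that, for any number of fields and any potential, the vacuum energy density equals that on a circle whose radius is fixed by the lowest twisted Kaluza-Klein momentum. The breakdown of translational invariance is then governed by the critical radius of the circle, and on a generic torus every vacuum depends on at most one coordinate. For the real $\phi^4$ model we obtain all the vacua in closed form on every torus with $d\le6$. The bound $d\le 6$ is optimal: we solve a quartic model on an $E_7$ torus whose vacua all depend on seven coordinates. For general $d$ the reduction to a circle holds up to a factor in the radius. With sigma models included, the best factor is $3/\sqrt7$ for $d=7$ and of order $\sqrt d$ for large $d$.
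\end{titlepage}
\baselineskip 18pt

A field which changes sign around a compact direction cannot condense without depending on the coordinate. Sakamoto, Tachibana and Takenaga \cite{STT} used this fact to break translational invariance spontaneously. They showed that the vacuum of the antiperiodic real $\phi^4$ model on a circle is an elliptic kink above a critical radius (see also the earlier work of Avis and Isham \cite{AI}). Their proof lists all the solutions of an ordinary differential equation and compares the energies. With two or more compact dimensions no such list is available. A domain wall may bend or form a network, and there is no obvious reason why a configuration depending on one coordinate should have the lowest energy.

Our aim is to show that it does have the lowest energy, for every potential and every flat torus, as long as there are at most six compact dimensions, and that this statement is false from seven dimensions on. The analysis of ref.\cite{STT} has been extended to supersymmetric and $O(N)$ models on a circle \cite{SUSY,OS,HMOS}, and to a sphere and a two-torus with magnetic flux \cite{MST,AIST}. To our knowledge, however, the vacuum on a twisted torus of general shape has not been determined in this literature even for the real $\phi^4$ model. The closest result we know of on general tori is due to Lai and Sun \cite{LS}, who prove that flat slabs solve the half-volume isoperimetric problem. It concerns walls of zero thickness between two phases, and their method is different from ours.

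Let us consider $N$ real scalar fields $\phi=(\phi_1,\dots,\phi_N)$ on $M^{D-d}\otimes T^d$ with the action
\begin{equation}
S=\int d^Dx\left\{-\half\partial_M\phi\cdot\partial^M\phi-V(\phi)\right\}.
\label{action}
\end{equation}
We assume only that $V$ is twice continuously differentiable, that $V\to+\infty$ as $|\phi|\to\infty$, and that $V(U\phi)=V(\phi)$ for an orthogonal matrix $U$ with $U^2=1$. The torus is $T^d=\RR^d/\Lambda$, where $\Lambda$ is any lattice. A $Z_2$ twist is specified by a sublattice $\Lambda_+$ of index two. We denote its complement in $\Lambda$ by $\Lambda_-$ and impose
\begin{equation}
\phi(y+\gamma)=
\begin{cases}
\phi(y) & \text{for }\gamma\in\Lambda_+,\\
U\phi(y) & \text{for }\gamma\in\Lambda_-.
\end{cases}
\label{bc}
\end{equation}
As in ref.\cite{STT}, we work at the tree level and take the fields to be independent of the uncompactified coordinates. A vacuum is then an absolute minimum of the energy density\footnote{The minimum is taken over fields with locally square integrable first derivatives, and it is attained. Along a minimizing sequence the gradient is bounded in $L^2$ and $|\phi|$ is bounded on at least half of the torus. The sequence is therefore bounded in $H^1$, and $\cE$ is lower semicontinuous by Fatou's lemma.}
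\begin{equation}
\cE[\phi]=\av{\half|\nabla\phi|^2+V(\phi)},
\label{energy}
\end{equation}
where the double bracket is the average over the compact space. We write $\varepsilon_T$ for the minimum on the torus. We write $\varepsilon_S(R)$ for the minimum of the same model on a circle of radius $R$, where the field $f(s)$ obeys $f(s+2\pi R)=Uf(s)$.

The momenta allowed for a field which is odd under $U$ form the set
\begin{equation}
P=\{\,p\in\RR^d\;:\;e^{ip\cdot\gamma}=\pm1\ \text{ for }\gamma\in\Lambda_\pm\}.
\end{equation}
This is a coset of the reciprocal lattice $\Gamma=\{g:\,g\cdot\Lambda\subset2\pi\ZZ\}$, and it satisfies $P=-P$ and $0\notin P$. We define
\begin{equation}
q\equiv\min_{p\in P}|p|,\qquad R_T\equiv\frac1{2q},
\end{equation}
so that $R_T$ is the radius of the circle with the same lowest twisted momentum. If $f$ is a vacuum on this circle, then
\begin{equation}
\phi(y)=f\left(\frac{p\cdot y}{q}\right),\qquad p\in P,\quad|p|=q,
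\label{stripe}
\end{equation}
satisfies eq.(\ref{bc}) and has the same energy density as $f$. Hence, for every $d$,
\begin{equation}
\varepsilon_T\le\varepsilon_S(R_T).
\label{upper}
\end{equation}

In order to obtain a lower bound, one might restrict $\phi$ to straight lines parallel to $p$. On a generic torus, however, these lines do not close, and the boundary condition gives no constraint along them. We shall instead share the gradient energy among several families of closed lines. Suppose that there are a number $b>0$ and weights $w_\gamma\ge0$ on $\Lambda_-$, with $\sum_\gamma w_\gamma=1$, such that
\begin{equation}
\frac{q^2}{\pi^2}\sum_{\gamma\in\Lambda_-}w_\gamma\,(\gamma\cdot\xi)^2\le b^2|\xi|^2
\qquad\text{for all }\xi\in\RR^d.
\label{weights}
\end{equation}
Put $D_\gamma\equiv(q/\pi b)\,\gamma\cdot\nabla$. Applying eq.(\ref{weights}) to the gradient of each component of $\phi$, we find
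\begin{equation}
\cE[\phi]\ \ge\ \sum_\gamma w_\gamma\av{\half|D_\gamma\phi|^2+V(\phi)}\ \ge\ \varepsilon_S(bR_T).
\label{slice}
\end{equation}
To see the second inequality, consider the slice
\begin{equation}
f_{y,\gamma}(s)=\phi\left(y+\frac{s\,\gamma}{2\pi bR_T}\right).
\label{slices}
\end{equation}
For almost every $y$ this is an admissible configuration on the circle of radius $bR_T$, and its derivative is $D_\gamma\phi$. Its energy density is at least $\varepsilon_S(bR_T)$. The average of this energy density over $y\in T^d$ is just the bracket in eq.(\ref{slice}).

The bounds (\ref{upper}) and (\ref{slice}) coincide if we can take $b=1$. This is a question about the lattice alone. Decompositions of a quadratic form along lattice vectors go back to Selling \cite{Selling} for $d\le3$, and they have been used to discretize anisotropic diffusion \cite{FM}. Here we need one which puts enough weight on $\Lambda_-$.

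We shall rely on the classification of perfect Delaunay polytopes, which we now recall. Take a lattice, or a translate of one, in an $r$-dimensional Euclidean space, and a sphere with no lattice point in its interior. If the lattice points on the sphere span the space affinely, they are the vertices of a {\it Delaunay polytope}. The polytope is called {\it perfect}, or extreme, if the equation of the sphere is, up to a factor, the only polynomial of degree at most two vanishing at all the vertices. Up to similarity of the polytope together with its lattice, the following lists are complete.
\begin{enumerate}
\item[(a)] For $r\le6$ the perfect Delaunay polytopes are the segment ($r=1$) and the Schl\"afli polytope of the lattice $E_6$, which has 27 vertices \cite{Erdahl,DGL,DD}.
\item[(b)] For $r=7$ they are the Gosset polytope of the lattice $E_7$, which has 56 vertices, and the Erdahl-Rybnikov polytope, which has 35 vertices \cite{DS}.
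\end{enumerate}
The published proofs for $r=6$ and $7$ are computer assisted. We shall use (b) only to find the best value of $b$ for $d=7$.

Let us now construct the weights. Consider the closed convex set of real quadratic forms on $\RR^d$
\begin{equation}
\cC=\{\,Q\;:\;Q(p)\ge q^2\ \text{ for all }p\in P\},
\end{equation}
which contains $|\xi|^2$. If $Q\in\cC$, $p\in P$ and $g\in\Gamma$, then $Q(g)=\lim_{n\to\infty}Q(p+ng)/n^2\ge0$. Thus every member of $\cC$ is positive semi-definite. It follows that $\cC$ contains no full line, and that its directions of recession are exactly the positive semi-definite forms. A closed convex set without lines is the convex hull of its extreme points and extreme directions (Theorem 18.5 of ref.\cite{Rock}). Every $Q\in\cC$ is therefore a finite convex combination of extreme points of $\cC$ plus a positive semi-definite form.

We determine the extreme points by adapting Erdahl's analysis of quadratic polynomials which are nonnegative on a lattice \cite{Erdahl}. Let $Q$ be an extreme point and $Z$ its null space. The closure of $\Gamma+Z$ is a closed subgroup of $\RR^d$. Its identity component is a linear subspace $W\supset Z$, and the image of $\Gamma$ in $\RR^d/W$ is a lattice. Since $Q\ge q^2$ on $P+Z$, the same holds on $P+W$ by continuity. Hence the quadratic form
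\[
Q'(\xi)=\min_{\eta\in W}Q(\xi+\eta)
\]
belongs to $\cC$. So does $2Q-Q'$, because $Q\ge Q'$. As $Q$ is the midpoint of these two forms, we have $Q=Q'$, that is, $W=Z$.

Thus $Q$ is a Euclidean metric on the space $\RR^d/Z$, whose dimension $r$ satisfies $1\le r\le d$. The images $\bar\Gamma$ and $\bar P$ of $\Gamma$ and $P$ in this space are a lattice and a translate of it. Let
\[
\Sigma=\{p\in\bar P:\ Q(p)=q^2\}.
\]
On the rest of the discrete set $\bar P$ we have $Q\ge(1+\delta)q^2$ for some $\delta>0$. Suppose that a quadratic form $B$ on $\RR^d/Z$ vanishes on $\Sigma$. Since $|B|$ is bounded by a multiple of $Q$, both $Q+tB$ and $Q-tB$ lie in $\cC$ for small $t$, and hence $B=0$. Taking $B$ to be the square of a linear form, we see that $\Sigma$ spans the space. Since $\Sigma=-\Sigma$, it spans affinely as well, and it is the vertex set of a Delaunay polytope.

This polytope is perfect. Indeed, if a polynomial of degree at most two vanishes on $\Sigma$, its odd and even parts vanish there separately. The odd part is linear and so is zero. The even part has the form $B-cq^2$ with a constant $c$. Then $B-cQ$ vanishes on $\Sigma$, so that the polynomial is $c(Q-q^2)$.

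The crucial point is that $\Sigma$ consists of pairs $\pm p$, so that the number of vertices is {\it even}. The Schl\"afli and Erdahl-Rybnikov polytopes are thereby excluded, and for $d\le6$ only $r=1$ remains. In that case $\Sigma=\{\pm p_0\}$, $\bar\Gamma=2\ZZ p_0$ and $\bar P=(2\ZZ+1)p_0$. Write the image of $\xi$ in $\RR^d/Z$ as $(\gamma\cdot\xi/\pi)\,p_0$. Then $\gamma\cdot\Gamma\subset2\pi\ZZ$ and $\gamma\cdot P\subset\pi+2\pi\ZZ$, which means that $\gamma\in\Lambda_-$, and $Q(\xi)=(q/\pi)^2(\gamma\cdot\xi)^2$. We conclude that for $d\le6$ every $Q\in\cC$ satisfies
\begin{equation}
Q(\xi)\ge\frac{q^2}{\pi^2}\sum_{\gamma\in\Lambda_-}w_\gamma(\gamma\cdot\xi)^2
\label{decomp}
\end{equation}
with finitely many nonzero weights $w_\gamma\ge 0$ of sum one. The choice $Q=|\xi|^2$ gives eq.(\ref{weights}) with $b=1$. Combining eqs.(\ref{upper}) and (\ref{slice}), we reach our main result,
\begin{equation}
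\varepsilon_T=\varepsilon_S(R_T)\qquad\text{for }d\le6.
\label{main}
\end{equation}
In particular, the configurations (\ref{stripe}) are exact vacua.

Let us next ask whether there are other vacua, still assuming $d\le6$. On a generic torus there is only one pair $\pm p\in P$ of length $q$. Let $q'>q$ be the next length occurring in $P$, and let $\xi_\perp$ be the part of $\xi$ orthogonal to $p$. The form
\[
Q(\xi)=|\xi|^2-\left(1-\frac{q^2}{q'^2}\right)|\xi_\perp|^2
\]
equals $q^2$ at $\pm p$ and is everywhere at least $(q/q')^2|\xi|^2$, so it belongs to $\cC$. Using eq.(\ref{decomp}) for this form and slicing as before, we obtain
\begin{equation}
\cE[\phi]\ \ge\ \varepsilon_S(R_T)+\half\left(1-\frac{q^2}{q'^2}\right)\av{|\nabla_\perp\phi|^2}
\label{stability}
\end{equation}
for every configuration. A vacuum must therefore be a function $f$ of $p\cdot y/q$. Now $p\cdot\Lambda=m\pi\ZZ$ with an odd positive integer $m$, and $m=1$ because $p/m$ also belongs to $P$. Hence $f$ obeys the boundary condition of the circle of radius $R_T$, and it minimizes the energy there. Thus eq.(\ref{stripe}) gives {\it all} the vacua on a generic torus.

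On special tori, such as a square torus twisted along both sides, several pairs $\pm p$ have length $q$, and one might expect superpositions of them to condense. We shall show that this does not happen for a single field with $U=-1$ and a real analytic potential, for instance a polynomial.

Let $\phi\not\equiv0$ be a vacuum and $v\ge0$ a point where $V$ is minimal. Cutting $\phi$ off at $\pm v$ would lower the energy unless $\max(|\phi|-v,0)$ is constant, and eq.(\ref{bc}) forces this constant to be zero. So $\phi$ is a bounded solution of $\Delta\phi=V'(\phi)$, and it is real analytic by elliptic regularity. Both inequalities in eq.(\ref{slice}), with $b=1$, are now equalities. The first says that $\nabla\phi$ is a null vector of the difference of the two sides of eq.(\ref{weights}), which gives
\begin{equation}
\nabla\phi=\frac q\pi\sum_\gamma w_\gamma\,\gamma\,D_\gamma\phi,\qquad
|\nabla\phi|^2=\sum_\gamma w_\gamma(D_\gamma\phi)^2.
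\label{null}
\end{equation}
The second says, by continuity in $y$, that every slice (\ref{slices}) with $w_\gamma>0$ is a vacuum on the circle.

A nonzero vacuum $f$ on the circle solves $f''=V'(f)$ and oscillates between $\pm a$. Its amplitude $a>0$ lies in the open set $O$ on which $V'(a)<0$ and $V(u)>V(a)$ for $|u|<a$. Its half period is
\begin{equation}
\tau(a)=\int_{-1}^1\frac{a\,dx}{\sqrt{2\,[V(ax)-V(a)]}}.
\end{equation}
The boundary condition requires $2\pi R_T=m\tau(a)$ with $m$ odd. In fact $m=1$, since otherwise $f(s/m)$ would be admissible and have lower energy. The function $\tau$ is analytic on $O$, because $V(ax)-V(a)$ is $1-x^2$ times a positive analytic function. Each component of $O$ is bounded since $V\to+\infty$, and at its upper end $V'$ vanishes and $\tau$ diverges. The equation $\tau(a)=2\pi R_T$ thus has at most countably many solutions.

The amplitude of the slice $f_{y,\gamma}$ is continuous in $y$ and takes only countably many values. It is therefore a constant, namely $a=\max|\phi|$. It follows that
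\[
(D_\gamma\phi)^2=2\,[V(\phi)-V(a)]
\]
for every $\gamma$ with $w_\gamma>0$. By analyticity the functions $D_\gamma\phi$ agree up to constant signs. Then eq.(\ref{null}) shows that $\nabla\phi$ is everywhere parallel to a fixed unit vector $n$. So $\phi=f(n\cdot y)$, where $f''=V'(f)$ and $f$ has half period $\tau(a)=\pi/q$. The boundary condition (\ref{bc}) now says precisely that $qn\in P$, and $\phi$ is again of the form (\ref{stripe}).

For the potential $V=\frac\lambda8(\phi^2-2\mu^2/\lambda)^2$ we may insert the circle vacuum of ref.\cite{STT}. On every twisted flat torus with $d\le6$, the complete list of vacua is therefore
\begin{equation}
\langle\phi(y)\rangle=
\begin{cases}
0&\text{for }q\ge\mu,\\[1mm]
\dfrac{2k\omega}{\sqrt\lambda}\,{\rm sn}\left(\omega\left(\dfrac{p\cdot y}q-s_0\right),k\right)&\text{for }q<\mu.
\end{cases}
\label{vev}
\end{equation}
Here $p$ is any shortest vector of $P$, $s_0$ is arbitrary and $\omega=\mu/\sqrt{1+k^2}$. The modulus of the Jacobi function is fixed by $\sqrt{1+k^2}\,K(k)=\pi\mu/(2q)$, with $K$ the complete elliptic integral of the first kind. In the broken phase the vacua form one circle for each shortest pair $\pm p$, and exactly $d-1$ of the $d$ continuous translations survive.

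In this example the critical size can be read off from the Kaluza-Klein mass term $q^2-\mu^2$. For a general potential the transition may be of first order, and the mass terms do not locate it. It is instructive to see that eq.(\ref{main}) does. A constant configuration has to satisfy $U\phi=\phi$. Let $V_0$ be the minimum of $V$ on this subspace. Stretching a configuration shows that $\varepsilon_S(R)$ is nonincreasing, and clearly $\varepsilon_S(R)\le V_0$. We put
\begin{equation}
R^*\equiv\sup\{R:\ \varepsilon_S(R)=V_0\}.
\end{equation}

We first check that $R^*>0$. A vacuum $f$ on the circle has $\av{|f'|^2}\le2(V_0-\min V)$, and $V(f)\le V_0$ at some point. For $R\le1$ it therefore stays in a ball independent of $R$, on which the Hessian of $V$ is at least $-M$ for some $M>0$. The mean $f_0$ of $f$ over its period $4\pi R$ is fixed by $U$, and the Fourier expansion gives $\av{|f-f_0|^2}\le4R^2\av{|f'|^2}$. Expanding $V$ around $f_0$, we get
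\[
\cE[f]\ge V_0+\half(1-4MR^2)\av{|f'|^2},
\]
so that $\varepsilon_S(R)=V_0$ for small $R$. For large $R$, a configuration which rests at a minimum $v$ of $V$ and moves to $Uv$ within a unit length has energy density $\min V+O(1/R)$. Hence $R^*$ is finite if and only if no absolute minimum of $V$ is fixed by $U$.

If $R_T>R^*$, eq.(\ref{upper}) gives $\varepsilon_T<V_0$, and no vacuum is constant. If $R_T<R^*$ and $d\le6$, every vacuum is constant. Otherwise we could dilate it slightly and obtain an energy density below $V_0$ on a torus which still has $R_T<R^*$, in contradiction with eq.(\ref{main}). This proves, for $Z_2$ twists and $d\le6$, the general expectation of ref.\cite{STT} that translational invariance is unbroken on small spaces and broken on large ones. It also shows that the shape of the torus enters the phase boundary only through $q$.

Let us now show that the restriction to $d\le6$ cannot be removed. In the hyperplane $\sum_ix_i=0$ of $\RR^8$, and in suitable units of length, take
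\begin{equation}
\Lambda=\Big\{\,x=n-\frac m4(1,\dots,1)\;:\;n\in\ZZ^8,\ m\in\ZZ,\ \sum_in_i=2m\Big\},
\label{E7}
\end{equation}
and let $\Lambda_+$ consist of the vectors with even $m$. Then $\Lambda_+$ is the root lattice $E_7$ and $\Lambda$ is its dual \cite{CS}, so that $\Gamma=2\pi\Lambda_+$. From $x\cdot x'=n\cdot n'-mm'/2$ we find $P=2\pi\Lambda_-$. In $\Lambda_-$ we may take $m=\pm1$, so that $|x|^2=|n|^2-\half$. The shortest vectors of $\Lambda_-$ are thus the 56 vertices of the Gosset polytope,
\begin{equation}
\pm u_{ij},\qquad u_{ij}=e_i+e_j-\frac14(1,\dots,1)\qquad(1\le i<j\le8),
\end{equation}
where the $e_i$ are the standard unit vectors. They have $|u_{ij}|^2=3/2$, and hence $q^2=6\pi^2$.

We introduce 28 complex fields $z_{ij}=z_{ji}$ ($i\ne j$), whose real and imaginary parts are the components of $\phi$. We take $U=-1$ and the quartic potential
\begin{equation}
V=\frac\lambda8\sum_{i<j}\left(|z_{ij}|^2-\frac{2\mu^2}\lambda\right)^2
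+\kappa\sum_{i,j,k,l}|z_{ij}z_{kl}-z_{ik}z_{jl}|^2
+\kappa\,|z_{12}z_{34}-z^*_{56}z^*_{78}|^2,
\label{model}
\end{equation}
where $\lambda,\kappa>0$ and the second sum runs over distinct indices. Let $\mu>q$, and put $A^2=2(\mu^2-q^2)/\lambda$. As in the treatment of the $O(N)$ model in refs.\cite{OS,HMOS}, we bound the gradient terms first and then minimize pointwise. On any torus or circle with lowest twisted momentum $q$ we have $\av{|\nabla z_{ij}|^2}\ge q^2\av{|z_{ij}|^2}$. Dropping the $\kappa$ terms and completing the square, we obtain
\begin{equation}
\cE\ \ge\ \frac{14\,q^2(2\mu^2-q^2)}\lambda.
\label{bound}
\end{equation}
Equality holds if and only if each $z_{ij}$ contains only momenta of length $q$, $|z_{ij}|=A$, and the $\kappa$ terms vanish. On the torus (\ref{E7}) all these conditions are met by
\begin{equation}
z_{ij}(y)=A\,e^{2\pi i\,u_{ij}\cdot y},
\end{equation}
because $u_{ij}+u_{kl}=u_{ik}+u_{jl}$ and $u_{12}+u_{34}+u_{56}+u_{78}=0$. This configuration is therefore a vacuum, and every vacuum on this torus saturates eq.(\ref{bound}).

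Saturation requires seven dimensions. First, a finite Fourier sum of constant modulus is a single plane wave. If it were not, its first and last momenta along a generic direction would produce a nonconstant term in the squared modulus which nothing could cancel. So each $z_{ij}$ carries one momentum $p_{ij}$, with $|p_{ij}|=q$. The vanishing of the $\kappa$ terms gives
\[
p_{ij}+p_{kl}=p_{ik}+p_{jl},\qquad p_{12}+p_{34}+p_{56}+p_{78}=0.
\]
By the first relation $a_i=\half(p_{ij}+p_{ik}-p_{jk})$ is independent of $j$ and $k$, and $p_{ij}=a_i+a_j$. By the second, $\sum_ia_i=0$. Summing $|a_i+a_j|^2=q^2$ over $j\neq i$ gives $4|a_i|^2+\sum_j|a_j|^2=7q^2$. Hence $|a_i|^2=7q^2/12$ and
\begin{equation}
a_i\cdot a_j=\frac{q^2}{12}\,(8\delta_{ij}-1).
\end{equation}
This matrix has rank seven, so the momenta $p_{ij}$ span a seven-dimensional space.

Consequently no vacuum on the torus (\ref{E7}) is invariant under any continuous translation.\footnote{Translations combined with phase rotations of the $z_{ij}$ do survive, as in the twisted $O(N)$ model \cite{HMOS}.} On a circle the minimum is attained but cannot saturate eq.(\ref{bound}), and so
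\begin{equation}
\varepsilon_T<\varepsilon_S(R_T)\qquad\text{for all }\mu>q.
\end{equation}
Taking the product with an untwisted torus leaves $q$ and the whole argument unchanged. Thus eq.(\ref{main}) fails for every $d\ge7$.

One may then ask by how much it can fail. The derivations of eqs.(\ref{upper}) and (\ref{slice}) apply equally to a sigma model in which $U$ is an isometric involution of the target space: one uses eq.(\ref{weights}) on the components of $\nabla\phi$ in an orthonormal frame. With such models included, let $b_d\geq 1$ be the smallest number for which
\begin{equation}
\varepsilon_S(b_dR_T)\le\varepsilon_T\le\varepsilon_S(R_T)
\label{general}
\end{equation}
holds for all models on all twisted flat $d$-tori.

A lower bound on $b_d$ comes from the flat target space $\RR^d/\Lambda_+$, with $V=0$ and $U$ the shift by a vector of $\Lambda_-$. The configuration $\phi(y)=y$ has energy density $d/2$. On a circle the field has to travel at least the length $\ell$ of the shortest vector of $\Lambda_-$, so that $\varepsilon_S(R)=\ell^2/(8\pi^2R^2)$. Hence
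\begin{equation}
b_d\ge\frac{q\,\ell}{\pi\sqrt d}.
\label{lowerb}
\end{equation}
For the lattice (\ref{E7}) the right hand side is $3/\sqrt7$.

This is the worst case for $d=7$. By (a) and (b), an extreme point $Q$ of $\cC$ either has $r=1$, or is the metric of the twisted torus (\ref{E7}) up to scale and a linear change of coordinates. On that torus, equal weights on the $u_{ij}$ give
\[
\frac{q^2}{\pi^2}\cdot\frac1{28}\sum_{i<j}(u_{ij}\cdot\xi)^2=\frac6{28}\sum_{i<j}(\xi_i+\xi_j)^2=\frac97\,|\xi|^2.
\]
Every extreme point, and hence every member of $\cC$, thus satisfies eq.(\ref{decomp}) with $Q$ replaced by $\frac97Q$. This gives eq.(\ref{weights}) with $b^2=9/7$, and so $b_7=3/\sqrt7$.

For general $d$ we construct weights by Poisson summation, which is a standard tool for comparing a lattice with its dual \cite{Ban}. Let $h(p)=\max(1-4|p|^2/q^2,0)$, and let $F(x)$ be the squared modulus of its Fourier transform, normalized to a probability density. Plancherel's theorem gives
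\begin{equation}
\int d^dx\,F(x)(x\cdot\xi)^2=\frac{\int(\xi\cdot\nabla h)^2}{\int h^2}=\frac{2(d+4)}{q^2}|\xi|^2.
\label{moment}
\end{equation}
Put $F_\pm(x)=\sum_{\gamma\in\Lambda_\pm}F(x+\gamma)$. These functions are positive almost everywhere. The difference $F_+-F_-$ is antiperiodic, and its Fourier coefficient at $p\in P$ is proportional to the convolution $(h*h)(p)$, which vanishes for $|p|\ge q$. Hence $F_+=F_-$ almost everywhere.

Now give the pair $(x,\gamma)\in\RR^d\times\Lambda_-$ the probability density $F(x)F(x+\gamma)/F_-(x)$, and let $w_\gamma$ be the resulting distribution of $\gamma$. The point $x$ has density $F$. The point $x'=x+\gamma$ has density $F(x')F_-(x')/F_+(x')=F(x')$. Since $(\gamma\cdot\xi)^2\le2(x\cdot\xi)^2+2(x'\cdot\xi)^2$, eq.(\ref{moment}) yields eq.(\ref{weights}) with $b^2=8(d+4)/\pi^2<d+4$.

This growth with $d$ cannot be improved. By a theorem of Conway and Thompson (Chapter II, \S9 of ref.\cite{MH}), there are self-dual lattices whose shortest nonzero vectors have squared length $\ell_0^2\ge(1+o(1))\,d/(2\pi e)$. For any twist of such a lattice we have $\ell\ge\ell_0$, and also $q\ge\pi\ell_0$ because $2P\subset\Gamma=2\pi\Lambda$. Inserting these into eq.(\ref{lowerb}) and collecting our results, we have
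\begin{equation}
b_d=1\quad(d\le6),\qquad b_7=\frac3{\sqrt7},\qquad
\frac{1+o(1)}{2\pi e}\sqrt d\ \le\ b_d\ \le\ \sqrt{d+4}.
\label{bd}
\end{equation}

We have thus established the following for the models (\ref{action}) with the boundary condition (\ref{bc}).
\begin{enumerate}
\item For $d\le6$ the vacuum energy density is that of the circle of radius $R_T=1/(2q)$. Translational invariance is unbroken for $R_T<R^*$ and broken for $R_T>R^*$, where $R^*$ is the critical radius of the circle.
\item For $d\le6$ the configurations (\ref{stripe}) are vacua. They are the only ones if the shortest twisted momentum is unique up to sign. For a single antiperiodic field with an analytic potential they are the only ones on every such torus.
\item For every $d\ge7$ there is a quartic model for which the reduction to a circle fails. The bounds (\ref{general}) and (\ref{bd}) remain valid. By the dilation argument given above, translational invariance is unbroken for $R_T<R^*/b_d$ and broken for $R_T>R^*$.
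\end{enumerate}

We close with three comments. The first is that the restriction to a twist of order two is essential. A hexagonal two-torus admits a $Z_3$ twist with three lowest momenta, which add up to zero. Take three complex fields with this twist. As the potential take the first term of eq.(\ref{model}) for each field, with $\mu>q$, together with $\kappa|z_1z_2-Az_3^*|^2$. The argument following eq.(\ref{bound}) shows that every vacuum consists of three plane waves with $p_1+p_2+p_3=0$ and $|p_i|=q$, so that it depends on both coordinates.

The second comment is that the model (\ref{model}) has 56 real components. We have not determined the smallest number of fields for which the reduction fails when $d\ge7$. In particular, our argument does not decide whether it can fail for a single field.

The last comment concerns the shape moduli. For $d\le6$ the classical energy density depends on them only through $q$, and in the broken phase the direction of the walls jumps whenever two pairs of twisted momenta exchange the role of the shortest pair. Quantum corrections depend on the whole Kaluza-Klein spectrum, and it would be interesting to see which shapes they select.

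\end{document}
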